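\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Question}[Theorem]{Question}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}

\title{Product bases unextendible by vectors of bounded Schmidt rank}
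\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An $r$-unextendible product basis is an orthonormal set of product vectors whose orthogonal complement is nonzero and contains no nonzero vector of Schmidt rank at most $r$. The case $r=1$ was introduced by Bennett et al. We show that such bases exist for every $r$, as soon as both local dimensions exceed a constant times $r^3\log(2r)$. In this range we determine their minimum size up to an absolute constant factor. It follows that no fixed amount of shared entanglement suffices to distinguish orthogonal product states locally: in local dimension $D$, the worst case takes $\Theta(\log D)$ ebits. We also obtain bound entangled states whose entire range has large Schmidt rank.
\end{abstract}

\maketitle

\section{Introduction}

An unextendible product basis (UPB) is an orthonormal set of product vectors whose orthogonal complement is nonzero and contains no product vector. UPBs were introduced in \cite{BDMSST}, and are a standard source of bound entanglement and of nonlocality without entanglement. See \cite{DMSST} for background.

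This article asks how entangled the complement of a UPB can be. We call a UPB in $\CC^{D_1}\otimes\CC^{D_2}$ an {\em $r$-UPB} if every nonzero vector in its complement has Schmidt rank greater than $r$. The problem is to decide whether $r$-UPBs exist for $r\ge2$ and, if so, how small they can be.

For $r=1$ the minimum size is known. Alon and Lov\'asz \cite{AL} found when it equals the bound given by a dimension count. Chen and Johnston \cite{CJ} finished the bipartite case. After work of Feng \cite{Feng} and Johnston \cite{Joh}, the multipartite case was recently completed by Wang \cite{Wang}. Multipartite bases that are unextendible across every bipartition have also been found \cite{Li,SBZZL}; that condition again concerns vectors of Schmidt rank one.

For general $r$ the problem is easy if orthogonality is dropped, since the complement of $r(D_1+D_2-r)$ general product vectors has the required property. Such {\em $r$-entangled subspaces} were studied by Cubitt, Montanaro and Winter \cite{CMW} and by Lovitz and Johnston \cite{LJ}. With orthogonality, the usual constructions stop at $r=1$ (Remark~\ref{rmk: usual}), and we know of no earlier example for any $r\geq 2$.

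Our main result settles the existence problem and gives the order of magnitude of the minimum size.

\begin{Theorem}\label{thm: main}
There is an absolute constant $C$ with the following property. Let $r\ge1$ and $D_2\ge D_1\ge Cr^3\log(2r)$. Then $\CC^{D_1}\otimes\CC^{D_2}$ contains an $r$-UPB, and the least size $u_r(D_1,D_2)$ of an $r$-UPB satisfies
\[
rD_2\ \le\ r(D_1+D_2-r)\ \le\ u_r(D_1,D_2)\ \le\ 206\,rD_2\,.
\]
The upper bound holds with an $r$-UPB $\{a_t\otimes b_t\}$ such that $\{a_t\otimes\overline{b_t}\}$ is also an $r$-UPB.
\end{Theorem}

The members of a UPB cannot be distinguished perfectly by local operations and classical communication (LOCC) \cite{BDMSST}. Cohen \cite{Coh} took up the question of which entanglement resources are necessary or sufficient for this task, and gave protocols that use less entanglement than teleportation. Our second result shows that the necessary resource is unbounded. Let $E(D)$ be the least value of $\log_2 s$ such that every UPB in $\CC^D\otimes\CC^D$ can be distinguished perfectly by LOCC with a shared maximally entangled state of Schmidt rank $s$.

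\begin{Theorem}\label{thm: discrimination}
Let $r\ge2$ and let $\cS$ be an $r$-UPB. There is $\varepsilon>0$ such that every separable measurement, assisted by any shared state of Schmidt number less than $r$, misidentifies a uniformly random member of $\cS$ with probability at least $\varepsilon$. Consequently, as $D\to\infty$,
\[
\left(\tfrac13-o(1)\right)\log_2D\ \le\ E(D)\ \le\ \log_2D\,.
\]
\end{Theorem}

The third result concerns states with positive partial transpose. These can have Schmidt number linear in the local dimension \cite{HLLM}. We obtain a smaller value, but it bounds the Schmidt rank of every vector in the range.

\begin{Theorem}\label{thm: ppt}
Under the assumptions of Theorem \ref{thm: main}, there is a state $\sigma$ on $\CC^{D_1}\otimes\CC^{D_2}$ such that both $\sigma$ and its partial transpose are normalized projectors of corank at most $206\,rD_2$, and neither range contains a nonzero vector of Schmidt rank at most $r$.
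\end{Theorem}

As in \cite{AL}, we obtain orthogonality from orthogonal representations of a graph and of its complement. We represent the vertices by subspaces, and we do so in an ambient space too small for the subspaces to be chosen generically one at a time. The setting is described in \S\ref{sec: prelim} and the graph is chosen in \S\ref{sec: graphs}. In \S\ref{sec: stresses} we find a smooth point of the variety of representations, as a direct sum of representations of induced subgraphs, and we control the linearized equations near it. In \S\ref{sec: moving} we show that a vector of low rank cannot stay in the complement under all deformations, which proves Theorem~\ref{thm: main}. The other two theorems are deduced in \S\ref{sec: applications}.

\section{Product bases and orthogonal representations}\label{sec: prelim}

\begin{notation}
We write $[n]=\{1,\ldots,n\}$. The transpose of a matrix $A$ is $A^T$ and its conjugate transpose is $A^*$. We identify $\CC^{D_1}\otimes\CC^{D_2}$ with the space of $D_1\times D_2$ matrices through $a\otimes b=ab^T$, so that Schmidt rank is matrix rank. Graphs are simple. The complement of $G$ is $\overline G$, and $N(i)=N_G(i)$ is the set of neighbors of a vertex $i$. Neighborhoods of points and open sets refer to the Euclidean topology.
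\end{notation}

\begin{Lemma}\label{lem: lower}
If $r\le D_1\le D_2$, then an $r$-UPB has at least $r(D_1+D_2-r)\ge rD_2$ members.
\end{Lemma}

\begin{proof}
This is the dimension count of \cite{CMW}. The matrices of rank at most $r$ form a projective variety of dimension $r(D_1+D_2-r)-1$. It meets every linear subspace whose codimension is at most this number.
\end{proof}

\begin{Remark}\label{rmk: usual}
For $D_1,D_2\geq3$, a UPB of minimum size has at most $D_1+D_2$ members \cite{AL,CJ}, so it is not a $2$-UPB by Lemma \ref{lem: lower}. In the tile constructions of \cite{BDMSST,DMSST}, the complement contains a linear combination of the indicator matrices of two tiles, which has rank two. Tensor products do not help either. If $M$ lies in the complement of the first factor, then the tensor product of $M$ with any product vector lies in the new complement and has the same rank.
\end{Remark}

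\begin{Definition}\label{def: X}
Let $G$ be a graph on a vertex set $V$. The {\em variety of representations} $X(G,D,m)$ consists of the tuples $x=(A_i,P_i)_{i\in V}$, with $A_i\in\CC^{D\times m}$ and $P_i\in\CC^{m\times D}$, such that
\begin{equation}\label{eq: X}
P_jA_i=0\qquad\text{for all $i\in V$ and $j\in N(i)$}\,.
\end{equation}
The point $x$ is {\em Hermitian} if $P_i=A_i^*$ for all $i$. We put $\cA_i\coloneqq\im A_i$, and $\cA_I\coloneqq\sum_{i\in I}\cA_i$ for $I\subset V$.
\end{Definition}

We write the points of $X(\overline G,D_2,m_2)$ as $x'=(B_i,Q_i)_{i\in V}$, and use $\cB_i$ and $\cB_I$ for their subspaces.

\begin{Lemma}\label{lem: blocks}
Let $x\in X(G,D_1,m_1)$ and $x'\in X(\overline G,D_2,m_2)$ be Hermitian points at which all $A_i$ and $B_i$ are injective. Choose orthonormal bases of $\cA_i$ and $\cB_i$, and let $\cS$ be the union of the resulting product bases of the spaces $\cA_i\otimes\cB_i$. Then $\cS$ is an orthonormal set of $|V|m_1m_2$ product vectors, and
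\[
\cS^\perp=\{M\mid P_jMQ_j^T=0\text{ for all }j\in V\}\,.
\]
\end{Lemma}

\begin{proof}
For $i\ne j$ we have $\cA_i\perp\cA_j$ if $i,j$ are adjacent in $G$, and $\cB_i\perp\cB_j$ otherwise. The description of $\cS^\perp$ follows from $\langle a\otimes b,M\rangle=a^*M\overline b$.
\end{proof}

\begin{Lemma}\label{lem: real}
Let $x^0$ be a Hermitian point at which the scalar equations in \eqref{eq: X} have linearly independent differentials. Then $X(G,D,m)$ has a holomorphic chart centered at $x^0$ in which the Hermitian points are the points with real coordinates.
\end{Lemma}

\begin{proof}
The Hermitian points are the fixed points of the antilinear involution $(A_i,P_i)\mapsto(P_i^*,A_i^*)$. In suitable linear coordinates, this is complex conjugation. It takes $P_jA_i$ to $(P_iA_j)^*$, so the span of the equations has a basis of real polynomials. The implicit function theorem now gives the chart.
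\end{proof}

\section{Admissible graphs}\label{sec: graphs}

From now on, $r\geq1$ is fixed and $\ell$ is an integer with
\begin{equation}\label{eq: ell}
\ell\ge C_0\,r^2\log(2r)\,,
\end{equation}
where $C_0$ is a sufficiently large absolute constant. In particular, $\ell\ge2030\,r^2$.

\begin{Definition}\label{def: admissible}
A graph $G$ on a set $V$ of $80\ell$ vertices is {\em admissible} if $V$ can be divided into four {\em parts} of size $20\ell$ so that the following conditions hold.
\begin{enumerate}
\item[(G1)] Every vertex has degree at most $40\ell+\ell/(10r)$.
\item[(G2)] For every part $T$, the graph $G-T$ has no subgraph $K_{a,b}$ with $a,b\ge1$ and $a+b>28\ell$.
\item[(G3)] For distinct vertices $v,w$, we have $|N(w)\setminus N(v)|\ge4\ell$.
\item[(G4)] Let $0\le\rho\le r$, and let $J$ be a set of more than $50\rho$ vertices in a part $T$. Let $(y_{ij})_{i\in J,\,j\in V\setminus T}$ be a complex matrix with $y_{ij}=0$ for $j\notin N(i)$ and with at least $28\ell$ nonzero entries in every row. Then its rank exceeds $\rho$.
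\end{enumerate}
\end{Definition}

Condition (G4) is a lower bound of minimum rank type. We obtain it by counting zero patterns, as is usual for random graphs; see \cite{GRW}. The {\em zero pattern} of a list of polynomials at a point is the set of indices of those that vanish there.

\begin{Theorem}[R\'onyai, Babai and Ganapathy \cite{RBG}]\label{thm: RBG}
A list of $N$ polynomials of degree at most $\delta$ in $\nu$ variables over a field has at most $\binom{N\delta+\nu}{\nu}$ zero patterns.
\end{Theorem}

\begin{Proposition}\label{prop: graph}
There is a graph $G$ such that both $G$ and $\overline G$ are admissible.
\end{Proposition}

\begin{proof}
Let $V=[4]\times[4]\times[5\ell]$. Join distinct vertices $i,j$ independently with probability
\[
p_{ij}=\begin{cases}
0&\text{if $i_1=j_1$ and $i_2\ne j_2$},\\
1&\text{if $i_1\ne j_1$ and $i_2=j_2$},\\
1/2&\text{otherwise},
\end{cases}
\]
and put $p_{ii}=0$. Take the fibers of the first coordinate as the parts. After the first two coordinates are exchanged, $\overline G$ has the same law as $G$. So it is enough to show that $G$ is admissible with probability greater than $1/2$.

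The expected degree of a vertex is at most $15\ell+50\ell/2=40\ell$. If $T$ is a part and $i\notin T$, then
\[
\sum_{j\notin T}p_{ij}^{\,a}\le10\ell+35\ell\cdot2^{-a}\qquad(a\ge1)\,.
\]
Thus the expected degrees in $G-T$ are at most $27.5\,\ell$. By the inequality of arithmetic and geometric means, any four vertices of $G-T$ have on average fewer than $13\ell$ common neighbors in $G-T$. Given $v\ne w$, at least $20\ell$ vertices differ from both $v$ and $w$ in each of the first two coordinates. On average, at least $5\ell$ of them lie in $N(w)\setminus N(v)$.

We have listed $O(\ell^4)$ random variables, each a sum of at most $80\ell$ independent indicators. By Hoeffding's inequality, each differs from its mean by more than $\ell/(10r)$ with probability at most $2\exp(-\ell/(4000r^2))$. By \eqref{eq: ell}, with probability at least $9/10$ none of them does. Then (G1) and (G3) hold. For (G2), suppose that $G-T$ contains $K_{a,b}$ with $a\le b$ and $a+b>28\ell$. If $a\le3$, then $b\ge28\ell-2$ exceeds the maximum degree of $G-T$. If $a\ge4$, then four vertices have $b>14\ell$ common neighbors in $G-T$. Both are impossible.

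Condition (G4) is clear for $\rho=0$. For $\rho\ge1$, it suffices to exclude matrices of rank at most $\rho$ with exactly $50\rho$ rows. Fix the set $J\subset T$ indexing the rows. Such a matrix is the product of a $50\rho\times\rho$ matrix and a $\rho\times60\ell$ matrix. Hence its $3000\ell\rho$ entries are quadratic polynomials in at most $61\ell\rho$ variables. By Theorem \ref{thm: RBG}, the number of possible supports is at most
\[
\binom{6061\ell\rho}{61\ell\rho}\le(100e)^{61\ell\rho}\le2^{549\ell\rho}\,.
\]
For each $i$ there are only $15\ell$ vertices $j$ with $p_{ij}=1$. Therefore a given support with at least $28\ell$ positions in every row consists of edges of $G$ with probability at most $2^{-13\ell\cdot50\rho}$. Summing over the supports, the sets $J$ and the values of $\rho$, we find that (G4) fails with probability at most
\[
\sum_{\rho\ge1}(80\ell)^{50\rho}\,2^{-101\ell\rho}<\frac1{10}\,.\qedhere
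\]
\end{proof}

\section{Stresses}\label{sec: stresses}

Fix an admissible graph $G$ and integers $n,m,D$ with
\begin{equation}\label{eq: parameters}
n\ge30r\,,\qquad m=3n\,,\qquad112\,\ell n\le D\le116\,\ell n\,.
\end{equation}
Put $X=X(G,D,m)$. We construct a point of $X$ from the following theorem.

\begin{Theorem}[Lov\'asz, Saks and Schrijver \cite{LSS}]\label{thm: LSS}
Let $H$ be a graph on $N>d\geq1$ vertices whose complement is $(N-d)$-connected. Equivalently, $H$ has no subgraph $K_{a,b}$ with $a,b\geq1$ and $a+b>d$. Then one can assign vectors in $\RR^d$ to the vertices so that adjacent vertices receive orthogonal vectors and any $d$ of the vectors are linearly independent.
\end{Theorem}

Let $(T_\lambda)_{\lambda\in[4n]}$ be a list in which each of the four parts occurs $n$ times. By \eqref{eq: parameters}, we may split $\CC^D$ into coordinate subspaces $E_1,\ldots,E_{4n}$ of dimensions between $28\ell$ and $29\ell$. By (G2), Theorem \ref{thm: LSS} applies to $G-T_\lambda$ with $d=\dim E_\lambda$. It gives real vectors $a_i^\lambda\in E_\lambda$, for $i\notin T_\lambda$, any $28\ell$ of which are independent.

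\begin{Definition}\label{def: base}
The {\em base point} $x^0=(A_i^0,P_i^0)_{i\in V}$ is defined as follows. The columns of $A_i^0$ are the $3n=m$ vectors $a_i^\lambda$ with $i\notin T_\lambda$, and $P_i^0=(A_i^0)^T$.
\end{Definition}

The base point is a Hermitian point of $X$. At $x^0$, and hence at all nearby points,
\begin{equation}\label{eq: independent}
\text{every $P_iA_i$ is invertible, and the block matrix $(A_i)_{i\in J}$ is injective whenever $|J|\le28\ell$.}
\end{equation}
For $x\in X$ and $i\in V$, consider the space of linear relations
\[
R_i(x)\coloneqq\Big\{(y_j)_{j\in V}\in(\CC^{1\times m})^V\ \Big|\ y_j=0\text{ for }j\notin N(i),\ \ \sum_jy_jP_j=0\Big\}\,.
\]
Following Definition \ref{def: base}, we label the coordinates of $(\CC^{1\times m})^V$ by the pairs $(j,\lambda)$ with $j\notin T_\lambda$.

\begin{Lemma}\label{lem: relations}
Let $y\in R_i(x^0)$ and $\lambda\in[4n]$. If the vector $(y_{j,\lambda})_{j\notin T_\lambda}$ is nonzero, then it has more than $28\ell$ nonzero entries, and $i\in T_\lambda$.
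\end{Lemma}

\begin{proof}
The component of the relation in $E_\lambda$ reads $\sum_{j\in N(i)\setminus T_\lambda}y_{j,\lambda}\,a_j^\lambda=0$. Any $28\ell$ of these vectors are independent, which proves the first claim. By (G2), every vertex of $G-T_\lambda$ has fewer than $28\ell$ neighbors in that graph, which proves the second.
\end{proof}

The next definition borrows a term from rigidity theory. Stresses are the multipliers of the linearized equations \eqref{eq: X}, as in the transversality conditions for orthogonal representations discussed in \cite{Lov}.

\begin{Definition}\label{def: stress}
Let $x\in X$ and $I\subset V$. An {\em $I$-stress} at $x$ is a family $(Y_i)_{i\notin I}$ of $m\times m|V|$ matrices such that all rows of $Y_i$ lie in $R_i(x)$. Its {\em support} is $\{i\mid Y_i\ne0\}$. Its {\em defect} is
\[
\dim\big((\im Z+\cA_I)/\cA_I\big)\,,\qquad\text{where}\quad Z\coloneqq\sum_{i\notin I}A_iY_i\,.
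\]
\end{Definition}

\begin{Proposition}\label{prop: stress}
The following holds at all points $x\in X$ in some neighborhood of $x^0$. If $|I|\le200r$, then the support of any $I$-stress of defect $\rho\le r$ has at most $200\rho$ elements.
\end{Proposition}

\begin{proof}
Suppose not, and take a sequence of points $x\to x^0$, each with a stress that violates the statement. We omit the index of the sequence and pass to subsequences freely. Let $\|Y_i\|$ be the largest Euclidean length of a row of $Y_i$. Let $J\subset V\setminus I$ consist of $200\rho+1$ indices with the largest values of $\|Y_i\|$; these values are positive. We may assume that $I$, $\rho$ and $J$ are constant along the sequence. Some part $T$ contains more than $50\rho$ elements of $J$. The set $K=I\cup J\cup T$ has at most $400r+1+20\ell\le28\ell$ elements.

For $i\in J\cap T$, let $e_i$ be a coordinate row vector such that $e_iY_i$ is a longest row of $Y_i$. By \eqref{eq: independent}, the block matrix $(A_h)_{h\in K}$ has a left inverse that stays bounded along the sequence. Hence there are bounded row vectors $f_i\in\CC^{1\times D}$ with $f_iA_i=e_i$ and $f_iA_h=0$ for $h\in K\setminus\{i\}$. Put
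\begin{equation}\label{eq: w}
w_i\coloneqq\frac{f_iZ}{\|Y_i\|}=\frac{e_iY_i}{\|Y_i\|}+\sum_{h\notin K}\frac{f_iA_hY_h}{\|Y_i\|}\qquad(i\in J\cap T)\,.
\end{equation}
All $f_i$ vanish on $\cA_I$, so the vectors $w_i$ span a space of dimension at most $\rho$.

For $h\notin K$ we have $\|Y_h\|\le\|Y_i\|$. Thus every term in \eqref{eq: w} is bounded, and we may assume that it converges. The first term tends to a unit vector $y^{(i)}\in R_i(x^0)$, and the term indexed by $h$ tends to an element of $R_h(x^0)$. Let $\pi$ be the projection onto the coordinates $(j,\lambda)$ with $T_\lambda=T$. By Lemma \ref{lem: relations}, $\pi$ fixes $R_i(x^0)$ pointwise for $i\in T$, and annihilates $R_h(x^0)$ for $h\notin T$. Hence $\pi(w_i)\to y^{(i)}$. It follows that the vectors $y^{(i)}$ also span a space of dimension at most $\rho$.

Choose general constants $c_\lambda$ and form the matrix
\[
y_{ij}\coloneqq\sum_{\lambda\colon T_\lambda=T}c_\lambda\,y^{(i)}_{j,\lambda}\qquad(i\in J\cap T,\ j\in V\setminus T)\,.
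\]
It has rank at most $\rho$, and $y_{ij}=0$ for $j\notin N(i)$. By Lemma \ref{lem: relations}, each row has more than $28\ell$ nonzero entries. This contradicts (G4).
\end{proof}

Dots will denote the components of tangent vectors. A linear combination of the differentials of \eqref{eq: X} is given by $m\times m$ matrices $Y_{ij}$, with $Y_{ij}=0$ for $j\notin N(i)$, and has the form
\begin{equation}\label{eq: multipliers}
\sum_{i,j}\tr\big(Y_{ij}(\dot P_jA_i+P_j\dot A_i)\big)
=\sum_j\tr\Big(\dot P_j\sum_iA_iY_{ij}\Big)+\sum_i\tr\Big(\Big(\sum_jY_{ij}P_j\Big)\dot A_i\Big)\,.
\end{equation}
If it vanishes identically, then the matrices $Y_i=(Y_{ij})_{j\in V}$ form an $\emptyset$-stress of defect zero. Near $x^0$, Proposition \ref{prop: stress} forces them to vanish. So the differentials are independent, $X$ is smooth near $x^0$, and Lemma \ref{lem: real} applies.

We fix an open neighborhood $\Omega\subset X$ of $x^0$ on which \eqref{eq: independent} and Proposition \ref{prop: stress} hold. It is a complex manifold, and its tangent spaces are cut out by the equations
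\begin{equation}\label{eq: tangent}
\dot P_jA_i+P_j\dot A_i=0\qquad(j\in N(i))\,.
\end{equation}

\section{Families of subspaces of small dimension}\label{sec: moving}

Let $x\in\Omega$, let $U\subset\CC^D$ be a subspace and let $I\subset V$. By \eqref{eq: X}, for every vertex $j$ we have an inclusion
\[
U_j^\circ\coloneqq U\cap\cA_{I\cap N(j)}\ \subset\ U_j\coloneqq U\cap\ker P_j\,.
\]
We set
\begin{equation}\label{eq: g eps}
g\coloneqq\dim U-\dim(U\cap\cA_I)\,,\qquad\epsilon_j\coloneqq\dim U_j-\dim U_j^\circ\,.
\end{equation}
Thus $\epsilon_j$ counts the incidences between $U$ and $\ker P_j$ beyond those that the edges from $j$ to $I$ force. The next lemma bounds the forced incidences, and the proposition after it bounds the others.

\begin{Lemma}\label{lem: forced}
If $s=\dim U\le r$ and $|I|\le200r$, then $\sum_{j\in V}\dim U_j^\circ\le40\ell(s-g)+\ell/10$.
\end{Lemma}

\begin{proof}
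By \eqref{eq: independent}, the sum $\cA_I=\bigoplus_{i\in I}\cA_i$ is direct. Order the set $I$. For $i\in I$, take the vectors of $U\cap\cA_I$ whose components at all earlier indices vanish, and let $s_i$ be the dimension of the space of their components in $\cA_i$. Then $\sum_is_i=s-g$. The same filtration gives $\dim(U\cap\cA_J)\le\sum_{i\in J}s_i$ for every $J\subset I$. Hence $\sum_j\dim U_j^\circ\le\sum_{i\in I}s_i\,|N(i)|$, and we conclude by (G1).
\end{proof}

\begin{Proposition}\label{prop: moving}
Let $x\mapsto U(x)$ be a holomorphic family of subspaces of $\CC^D$ of dimension $s\le r$, defined on an open subset of $\Omega$. Assume that the dimensions of $U\cap\ker P_j$, for $j\in V$, and of $U\cap\cA_J$, for $|J|\le200r$, are constant. Then at each point of this open set there is $I\subset V$, with $|I|\le200r$, such that
\[
\sum_{j\in V}\epsilon_j\le39.2\,\ell g+\ell/10\,.
\]
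\end{Proposition}

\begin{proof}
Fix the point $x$. Choose $I$ maximal under inclusion among the sets that satisfy
\begin{equation}\label{eq: I}
|I|\le200\dim(U\cap\cA_I)\,.
\end{equation}
The empty set satisfies \eqref{eq: I}, so $I$ exists, and $|I|\le200r$. Let $\Theta$ be the space of tangent vectors to $\Omega$ at $x$ with $\dot A_i=0$ for all $i\in I$. We estimate in two ways the rank of the linear map
\[
\Phi\colon\Theta\to\bigoplus_{j\in V}\mathrm{Hom}(U_j,\CC^m)\,,\qquad(\dot A_i,\dot P_i)_{i\in V}\mapsto\big(\dot P_j|_{U_j}\big)_{j\in V}\,.
\]

\smallskip
\noindent{\bf Claim 1:} $\rk\Phi\ge m\sum_j\epsilon_j$.

A linear functional on the target has the form $\sum_j\tr(\dot P_jF_j)$, where $F_j$ is a $D\times m$ matrix with columns in $U_j$. Suppose that it vanishes on the image of $\Phi$. Then, on the linear space where $\dot A_i=0$ for $i\in I$, it is a combination of the equations \eqref{eq: tangent}. By \eqref{eq: multipliers}, there are matrices $Y_{ij}$, zero for $j\notin N(i)$, with
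\[
F_j=\sum_{i\in N(j)}A_iY_{ij}\quad(j\in V)\,,\qquad\sum_jY_{ij}P_j=0\quad(i\notin I)\,.
\]
The matrices $Y_i=(Y_{ij})_j$ with $i\notin I$ form an $I$-stress. Let $J$ be its support and $\rho$ its defect. Modulo $\cA_I$, the columns of its matrix $Z$ agree with those of $(F_j)_j$, and the latter lie in $U\cap\cA_{I\cup J}$. Therefore
\[
\rho\le\dim(U\cap\cA_{I\cup J})-\dim(U\cap\cA_I)\le r\,.
\]
Proposition \ref{prop: stress} gives $|J|\le200\rho$, so $I\cup J$ satisfies \eqref{eq: I}. By maximality, $J$ is empty. Hence the columns of $F_j$ lie in $U_j^\circ$. The annihilator of the image of $\Phi$ thus has dimension at most $m\sum_j\dim U_j^\circ$, which proves the claim.

\smallskip
\noindent{\bf Claim 2:} $\rk\Phi\le gD+s|I|m+s\sum_j\epsilon_j$.

Near $x$, choose a holomorphic frame $u_1,\ldots,u_s$ of $U$ whose first $s-g$ members span $U\cap\cA_I$. By \eqref{eq: independent}, each of these members equals $\sum_{i\in I}A_ic_i$ for holomorphic vectors $c_i$. So its derivative along any vector of $\Theta$ lies in $\cA_I$. Consequently, the linear map that sends a vector of $\Theta$ to the derivatives $(\dot u_1,\ldots,\dot u_s)$ has rank at most $gD+s|I|m$. Let $\Theta_0$ be its kernel.

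Take a vector of $\Theta_0$ and let $u\in U_j$. Since $\dim U_j$ is constant, $u$ extends to a local holomorphic section $\sum_a\gamma_au_a$ of $U\cap\ker P_j$. Differentiating $P_j\sum_a\gamma_au_a=0$ gives
\[
\dot P_ju=-P_j\sum_a\dot\gamma_au_a\in P_jU\,.
\]
Moreover, $\dot P_j$ vanishes on $U_j^\circ$, because \eqref{eq: tangent} gives $\dot P_jA_i=0$ for $i\in I\cap N(j)$. Thus $\Phi(\Theta_0)$ lies in $\bigoplus_j\mathrm{Hom}(U_j/U_j^\circ,P_jU)$, a space of dimension at most $s\sum_j\epsilon_j$. This proves the claim.

\smallskip
By \eqref{eq: parameters}, we have $m\ge90r$ and $D/m\le116\ell/3$. The two claims now give
\[
\sum_j\epsilon_j\le\frac{m}{m-s}\Big(\frac Dm\,g+s|I|\Big)\le\frac{90}{89}\Big(\frac{116}{3}\,\ell g+200r^2\Big)\le39.2\,\ell g+203r^2\,,
\]
and $203r^2\le\ell/10$.
\end{proof}

What matters in this estimate is that $39.2\,\ell$ is less than half the number of vertices. We now apply it to both tensor factors.

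\begin{proof}[Proof of Theorem \ref{thm: main}]
The lower bound is Lemma \ref{lem: lower}. For the construction, put
\[
\ell=\Big\lfloor\frac{D_1}{3500r}\Big\rfloor\,,\qquad n_t=\Big\lceil\frac{D_t}{116\ell}\Big\rceil\,,\qquad m_t=3n_t\qquad(t=1,2)\,.
\]
If $C$ is large enough, then \eqref{eq: ell} holds. Since $D_t\ge3500r\ell$, both triples $(n_t,m_t,D_t)$ satisfy \eqref{eq: parameters}. Take $G$ from Proposition \ref{prop: graph}. Let $\Omega_1\subset X_1=X(G,D_1,m_1)$ and $\Omega_2\subset X_2=X(\overline G,D_2,m_2)$ be the neighborhoods of the base points fixed in \S\ref{sec: stresses}. Consider the incidence variety
\[
\Sigma\coloneqq\big\{(x,x',[M])\in X_1\times X_2\times\PP(\CC^{D_1}\otimes\CC^{D_2})\ \big|\ \rk M\le r,\ \ P_jMQ_j^T=0\text{ for all }j\big\}\,.
\]
Its projection $\cE\subset X_1\times X_2$ is Zariski closed.

\smallskip
\noindent{\bf Claim:} $\cE$ contains no nonempty open subset of $\Omega_1\times\Omega_2$.

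Suppose that it does. Stratify $\Sigma$ into finitely many complex manifolds. By Sard's theorem, the projection of some stratum is a submersion at a point over $\Omega_1\times\Omega_2$. So it has a local holomorphic section $(x,x')\mapsto[M(x,x')]$. After shrinking the domain, $M$ has constant rank $s$, with $1\le s\le r$. The spaces $U=\im M$ and $W=\im M^T$ then vary holomorphically, and $M\in U\otimes W$. Shrink the domain again so that the dimensions listed in Proposition \ref{prop: moving} are constant, both for $U$ and for $W$.

Fix a point $(x,x')$ of the domain. Apply Proposition \ref{prop: moving} to $U$ as a function of the first variable, and to $W$ as a function of the second. We obtain sets $I$ and $I'$. Write $g,\epsilon_j$ and $g',\epsilon_j'$ for the corresponding numbers \eqref{eq: g eps}. In particular, $W_j=W\cap\ker Q_j$ and $W_j^\circ=W\cap\cB_{I'\cap N_{\overline G}(j)}$.

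Let $\kappa_j$ be the rank of the image of $M$ in $(U/U_j^\circ)\otimes(W/W_j^\circ)$. The equation $P_jMQ_j^T=0$ says that $M$ vanishes in the further quotient $(U/U_j)\otimes(W/W_j)$. Dividing one tensor factor by a subspace lowers the rank by at most the dimension of that subspace. Hence
\[
s-\dim U_j^\circ-\dim W_j^\circ\ \le\ \kappa_j\ \le\ \epsilon_j+\epsilon_j'\,.
\]
Sum over the $80\ell$ vertices. Lemma \ref{lem: forced} and Proposition \ref{prop: moving} yield
\begin{equation}\label{eq: sandwich}
40\,\ell\,(g+g')-\ell/5\ \le\ \sum_j\kappa_j\ \le\ 39.2\,\ell\,(g+g')+\ell/5\,.
\end{equation}
Thus $g+g'\le1/2$, that is, $g=g'=0$. So $U\subset\cA_I$ and $W\subset\cB_{I'}$. By \eqref{eq: independent}, there is a unique expansion
\[
M=\sum_{v\in I,\ w\in I'}M_{vw}\,,\qquad M_{vw}\in\cA_v\otimes\cB_w\,.
\]

Let $v\in I$ and $w\in I'$ be distinct. By \eqref{eq: sandwich}, at most $\ell/5$ of the integers $\kappa_j$ are nonzero. By (G3), there is $j\in N_G(w)\setminus N_G(v)$ with $\kappa_j=0$. This means that $M\in U_j^\circ\otimes W+U\otimes W_j^\circ$. Vectors of $U_j^\circ$ have no component in $\cA_v$, because $v\notin N_G(j)$. Vectors of $W_j^\circ$ have no component in $\cB_w$, because $w\notin N_{\overline G}(j)$. Therefore $M_{vw}=0$.

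We are left with $M=\sum_vM_{vv}$. For $w\ne v$, one of $P_vA_w$ and $Q_vB_w$ is zero, so
\[
0=P_vMQ_v^T=P_vM_{vv}Q_v^T\,.
\]
As $P_vA_v$ and $Q_vB_v$ are invertible, $M_{vv}=0$. Hence $M=0$, a contradiction. The claim is proved.

\smallskip
Let $\iota$ be the algebraic involution of $X_1\times X_2$ that replaces each $(B_i,Q_i)$ with $(Q_i^T,B_i^T)$. It fixes the pair of base points, and on Hermitian points it replaces $B_i$ with $\overline{B_i}$. By the claim, the algebraic set $\cE\cup\iota(\cE)$ is nowhere dense near the pair of base points. A holomorphic function that vanishes at all real points near the origin vanishes near the origin. Hence Lemma \ref{lem: real} provides a pair of Hermitian points $(x,x')\in\Omega_1\times\Omega_2$ outside $\cE\cup\iota(\cE)$.

Let $\cS=\{a_t\otimes b_t\}$ be the orthonormal set given by Lemma \ref{lem: blocks}. No nonzero matrix of rank at most $r$ is orthogonal to $\cS$, and none is orthogonal to $\{a_t\otimes\overline{b_t}\}$. Finally, $n_1\le D_1/(112\ell)\le32r$ and $n_2\le D_2/(112\ell)$, so
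\[
|\cS|=720\,\ell\,n_1n_2\le\frac{720\cdot32}{112}\,rD_2\le206\,rD_2<D_1D_2\,.
\]
Both complements are therefore nonzero, and both sets are $r$-UPBs.
\end{proof}

\section{Local discrimination and bound entanglement}\label{sec: applications}

A positive operator has {\em Schmidt number} at most $s$ if it is a sum of operators $|M\rangle\langle M|$ with $\rk M\le s$ \cite{TH}. A measurement is {\em separable} if all its operators have Schmidt number at most one. Every LOCC measurement is separable, and so is every limit of LOCC measurements.

The following proof examines the vectors orthogonal to all members of a UPB but one. Bandyopadhyay et al.\ \cite{BCJRWY} did this for product vectors, in order to study separable measurements without assistance.

\begin{proof}[Proof of Theorem \ref{thm: discrimination}]
Let $\cS=\{\psi_1,\ldots,\psi_N\}$. The shared state is a mixture of pure states $\omega$ of Schmidt rank at most $r-1$. Each operator of a separable measurement is a sum of terms $|\alpha\otimes\beta\rangle\langle\alpha\otimes\beta|$. Here $\alpha$ belongs to the first party's system together with its share of $\omega$, and likewise $\beta$ for the second party. Contracting $\alpha\otimes\beta$ with $\omega$ gives a vector of $\CC^{D_1}\otimes\CC^{D_2}$ of rank at most $r-1$. So the procedure acts on $\CC^{D_1}\otimes\CC^{D_2}$ as a measurement $(H_1,\ldots,H_N)$ whose operators have Schmidt number at most $r-1$. These measurements form a compact set. It suffices to show that none of them has error zero.

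Suppose that the error is zero, and let $|M\rangle\langle M|$, with $\rk M\le r-1$, be a term of $H_t$. Then $M$ is orthogonal to $\psi_{t'}$ for all $t'\ne t$. The vector $M-\langle\psi_t,M\rangle\psi_t$ lies in $\cS^\perp$ and has rank at most $r$, so it is zero. Hence every $H_t$ vanishes on $\cS^\perp\neq0$. This contradicts $\sum_tH_t=\mathrm{Id}$.

By Theorem \ref{thm: main}, for large $D$ the space $\CC^D\otimes\CC^D$ contains an $r$-UPB with $r\geq c\,(D/\log D)^{1/3}$, where $c>0$ is absolute. This gives the lower bound on $E(D)$. The upper bound follows by teleporting one system to the other party.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: ppt}]
We use the construction of \cite{BDMSST}. Take the $r$-UPB $\{a_t\otimes b_t\}$ of size $N\le206\,rD_2$ from Theorem \ref{thm: main}. Let $\Pi$ be the projector onto its span, and put $\sigma=(\mathrm{Id}-\Pi)/(D_1D_2-N)$. The partial transpose of $\Pi$ is the projector onto the span of $\{a_t\otimes\overline{b_t}\}$. So $\sigma$ and its partial transpose are the normalized projectors onto the complements of two $r$-UPBs.
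\end{proof}

\begin{Remark}
In Lemma \ref{lem: blocks}, both the number of vertices and the dimension of the subspaces matter. Let $k=|V|$, and suppose that $\cS^\perp\ne0$. Some product vector has a nonzero projection onto $\cS^\perp$. That projection has rank at most $k+1$, since the projection onto each $\cA_i\otimes\cB_i$ is a product vector. So an $r$-UPB of this form needs $k\ge r$, and no fixed graph works for all $r$. Our proof uses $k$ of order at least $r^2\log(2r)$ and $m_1$ of order $r$, which accounts for the hypothesis on $D_1$. The constant $C$ is large, and we have not tried to optimize it.
\end{Remark}

\begin{Question}
What is the least $D$ for which $\CC^D\otimes\CC^D$ contains an $r$-UPB? It exceeds $r$ and is $O(r^3\log(2r))$. Is it linear in $r$, and what is its value for $r=2$?
\end{Question}

\begin{thebibliography}{BDMSST99}

\bibitem[AL01]{AL} N. Alon and L. Lov\'asz, \emph{Unextendible product bases}, J. Combin. Theory Ser. A \textbf{95} (2001), 169--179.

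\bibitem[BCJRWY15]{BCJRWY} S. Bandyopadhyay, A. Cosentino, N. Johnston, V. Russo, J. Watrous and N. Yu, \emph{Limitations on separable measurements by convex optimization}, IEEE Trans. Inform. Theory \textbf{61} (2015), 3593--3604.

\bibitem[BDMSST99]{BDMSST} C. H. Bennett, D. P. DiVincenzo, T. Mor, P. W. Shor, J. A. Smolin and B. M. Terhal, \emph{Unextendible product bases and bound entanglement}, Phys. Rev. Lett. \textbf{82} (1999), 5385--5388.

\bibitem[CJ15]{CJ} J. Chen and N. Johnston, \emph{The minimum size of unextendible product bases in the bipartite case (and some multipartite cases)}, Comm. Math. Phys. \textbf{333} (2015), 351--365.

\bibitem[Coh08]{Coh} S. M. Cohen, \emph{Understanding entanglement as resource: locally distinguishing unextendible product bases}, Phys. Rev. A \textbf{77} (2008), 012304.

\bibitem[CMW08]{CMW} T. Cubitt, A. Montanaro and A. Winter, \emph{On the dimension of subspaces with bounded Schmidt rank}, J. Math. Phys. \textbf{49} (2008), 022107.

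\bibitem[DMSST03]{DMSST} D. P. DiVincenzo, T. Mor, P. W. Shor, J. A. Smolin and B. M. Terhal, \emph{Unextendible product bases, uncompletable product bases and bound entanglement}, Comm. Math. Phys. \textbf{238} (2003), 379--410.

\bibitem[Fen06]{Feng} K. Feng, \emph{Unextendible product bases and $1$-factorization of complete graphs}, Discrete Appl. Math. \textbf{154} (2006), 942--949.

\bibitem[GRW18]{GRW} A. Golovnev, O. Regev and O. Weinstein, \emph{The minrank of random graphs}, IEEE Trans. Inform. Theory \textbf{64} (2018), 6990--6995.

\bibitem[HLLM18]{HLLM} M. Huber, L. Lami, C. Lancien and A. M\"uller-Hermes, \emph{High-dimensional entanglement in states with positive partial transposition}, Phys. Rev. Lett. \textbf{121} (2018), 200503.

\bibitem[Joh13]{Joh} N. Johnston, \emph{The minimum size of qubit unextendible product bases}, Proceedings of TQC 2013, LIPIcs \textbf{22}, 93--105.

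\bibitem[Li26]{Li} M.-S. Li, \emph{Genuinely unextendible product bases from maximum distance separable codes}, arXiv:2608.09504.

\bibitem[Lov19]{Lov} L. Lov\'asz, \emph{Graphs and geometry}, Amer. Math. Soc. Colloq. Publ. \textbf{65}, 2019.

\bibitem[LSS89]{LSS} L. Lov\'asz, M. Saks and A. Schrijver, \emph{Orthogonal representations and connectivity of graphs}, Linear Algebra Appl. \textbf{114/115} (1989), 439--454; correction, ibid. \textbf{313} (2000), 101--105.

\bibitem[LJ22]{LJ} B. Lovitz and N. Johnston, \emph{Entangled subspaces and generic local state discrimination with pre-shared entanglement}, Quantum \textbf{6} (2022), 760.

\bibitem[RBG01]{RBG} L. R\'onyai, L. Babai and M. K. Ganapathy, \emph{On the number of zero-patterns of a sequence of polynomials}, J. Amer. Math. Soc. \textbf{14} (2001), 717--735.

\bibitem[SBZZL26]{SBZZL} F. Shi, G. Bai, X. Zhang, Q. Zhao and L. Li, \emph{A minimum-cardinality genuinely unextendible product basis in three qutrits}, arXiv:2608.12785.

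\bibitem[TH00]{TH} B. M. Terhal and P. Horodecki, \emph{Schmidt number for density matrices}, Phys. Rev. A \textbf{61} (2000), 040301.

\bibitem[Wan26]{Wang} C. Wang, \emph{Minimum cardinalities of multipartite unextendible product bases}, arXiv:2609.05657.

\end{thebibliography}
\end{document}
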